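\documentclass[12pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Om}{\mathbf{\Omega}}

\begin{document}
\title{Symmetric Space $\sigma$-model Dynamics:\\ Axion Parametrizations of Logarithmic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every symmetric space sigma model of rank $r$ we give a solvable Lie algebra gauge in which the lagrangian and the field equations are explicit and have degree at most $2\log_2 r+O(1)$ in the axions. The usual degree is linear in $r$. Our bound is optimal up to an additive constant among all parametrizations whose axions have definite dilaton weights. The minimal degree of the lagrangian is exactly $2\lceil\log_2 n\rceil-2$ for $SL(n)$, and $2\lceil\log_2 r\rceil$ for $SO(r,r)$ and $Sp(2r,\mathbb{R})$ for almost all $r$.
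\end{abstract}

\section{Introduction}

In the solvable Lie algebra gauge \cite{fre} the scalars of a non-compact symmetric space $G/K$ split into dilatons, which enter the sigma model through exponentials, and axions, which enter polynomially. The field equations were written in terms of the axion field strengths in \cite{julia,ker1,ker2}, and these field strengths were computed in \cite{nej1,nej2}. Y{\i}lmaz \cite{src} then expressed the lagrangian and the field equations directly in the scalars, using a single exponential for the axions; see also \cite{nej3,nej4}. Cacciatori, Cerchiai, Ferrara and Marrani \cite{ccfm} determined the polynomial degrees that this parametrization produces for all irreducible symmetric spaces. They grow linearly with the rank. Counting undifferentiated axions, the lagrangian has degree $2n-4$ for $SL(n,\mathbb{R})$, $32$ for $E_{7(7)}$ and $56$ for $E_{8(8)}$. The ordered product of exponentials used in \cite{julia} also gives $2n-4$ for $SL(n,\mathbb{R})$.

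Here we lower these degrees from linear to logarithmic and show that no further reduction of the order is possible. We consider all parametrizations in which a constant shift of the dilatons rescales each axion according to its root, and call them graded. Let $d(G)$ be the least degree of the lagrangian among them. For every non-compact simple $G$ of real rank $r$ we prove
\begin{equation}\label{main1}
2\lceil\log_2 r\rceil-2\;\le\; d(G)\;\le\;2\lceil\log_2 r\rceil+4 .
\end{equation}
For $\mathbb{F}=\mathbb{R},\mathbb{C},\mathbb{H}$ and all $n\ge2$ we find the exact value
\begin{equation}\label{main2}
d\big(SL(n,\mathbb{F})\big)=2\lceil\log_2 n\rceil-2 .
\end{equation}
If the restricted root system is $C_r$ or $D_r$, then for all $r$ outside a set of density zero
\begin{equation}\label{main3}
d(G)=2\lceil\log_2 r\rceil .
\end{equation}
The upper bounds come from one construction, which gives the field equations in closed form. It brings the degrees for $E_{7(7)}$ and $E_{8(8)}$ down to at most $8$ and $10$.

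Several ingredients have precedents. Factorizations along chains of parabolic subalgebras were used for the Wei--Norman equations in \cite{gck}. The weighted structure constants below are modelled on the affine structure defined by an invertible derivation \cite{sch,burde}. The halving of a Dynkin diagram is the usual computation of the tree-depth of a path \cite{nom}. The lower bound uses an algebraic form of the recursion of Erd\H{o}s and Szekeres \cite{es}. We know of no earlier logarithmic bound, upper or lower, for the degree.

Section two gives the lagrangian for any graded parametrization. Section three constructs the new parametrization and section four derives its field equations. Section five completes the proof of \eqref{main1} and \eqref{main2}, and section six proves \eqref{main3}.

\section{Lagrangian in a Graded Axion-Dilaton Parametrization}

Let $G$ be a connected non-compact simple real matrix group. Its Lie algebra has the Iwasawa decomposition \cite{hel}
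\begin{equation}
\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{a}\oplus\n,\qquad \n=\bigoplus_{\beta\in\Sigma^+}\mathfrak{g}_\beta ,
\end{equation}
where $\Sigma$ is the restricted root system, with simple roots $\alpha_1,\dots,\alpha_r$. We take a basis $H_i$ of $\mathfrak{a}$ and a basis of $\n$ made of root vectors $E_a\in\mathfrak{g}_{\beta_a}$, and write
\begin{equation}
[E_a,E_b]=K^c_{ab}E_c,\qquad \phi=\phi^iH_i,\qquad \chi=\chi^aE_a .
\end{equation}
The coset representative is
\begin{equation}
\nu=e^{\frac12\phi}\,\gamma(\chi),
\end{equation}
where $\gamma$ is a smooth diffeomorphism from $\n$ onto $N=\exp\n$. We call $\gamma$ \emph{graded} if
\begin{equation}\label{graded}
\gamma(e^{\ad H}\chi)=e^{H}\gamma(\chi)e^{-H}\qquad\text{for all }H\in\mathfrak{a}.
\end{equation}
This says that the symmetry $\nu\to\nu e^H$ acts as $\phi\to\phi+2H$, $\chi^a\to e^{-\beta_a(H)}\chi^a$. The single exponential, all ordered products of root exponentials, and the matrix entries of a unitriangular matrix are graded parametrizations.

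A graded $\gamma$ is automatically polynomial. Put $f=\log\gamma$ and define $H_0\in\mathfrak{a}$ by $\alpha_j(H_0)=1$ for all $j$, so that $\beta(H_0)$ is the height of $\beta$. Then $f^a(\chi)=t^{-\beta_a(H_0)}f^a(t^{\ad H_0}\chi)$ for $t>0$. Expand the right side by Taylor's formula to order $\beta_a(H_0)$ and let $t\to0$. The remainder disappears, so $f^a$ is a polynomial. Equation \eqref{graded} then gives the weight rule
\begin{equation}\label{weight}
\chi^{b_1}\cdots\chi^{b_p}\ \text{occurs in}\ f^a\quad\Longrightarrow\quad \beta_{b_1}+\dots+\beta_{b_p}=\beta_a .
\end{equation}
The linear part of $f$ is invertible and preserves the root spaces. We absorb it into $\chi$, which changes no degree. The field strengths are defined by
\begin{equation}
U=d\gamma\,\gamma^{-1}=U^aE_a,\qquad U^a=\Om^a_b(\chi)\,d\chi^b .
\end{equation}
The matrix $\Om-I$ raises the height, so both $\Om$ and $\Om^{-1}$ are polynomial. If $\Om$ is constant then $dU=0$, and the equation $dU=U\wedge U$ forces $\n$ to be abelian.

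Let $\#$ be minus the Cartan involution, in a representation where it is the transpose, and let $\mathcal{M}=\nu^\#\nu$. As in \cite{src},
\begin{equation}\label{lag0}
\mathcal{L}=\tfrac14\tr(\ast d\mathcal{M}^{-1}\wedge d\mathcal{M})
=-\tfrac12\tr(\ast\mathcal{G}\wedge\mathcal{G}^\#+\ast\mathcal{G}\wedge\mathcal{G}),
\end{equation}
where
\begin{equation}
\mathcal{G}=d\nu\,\nu^{-1}=\tfrac12 d\phi+\sum_a e^{\frac12\beta_a(\phi)}U^aE_a .
\end{equation}
The trace of a product of weight vectors vanishes unless the weights add up to zero. Also $\#$ fixes $\mathfrak{a}$ and sends $\mathfrak{g}_\beta$ to $\mathfrak{g}_{-\beta}$. Hence the mixed dilaton-axion coefficients $\mathcal{B}_{i\alpha}$ kept in \cite{src} are zero. The remaining trace forms are positive definite, and we may choose the bases so that $\tr(H_iH_j)=2\delta_{ij}$ and $\tr(E_aE_b^\#)=\delta_{ab}$. Thus, with no loss of generality,
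\begin{equation}\label{lag}
\mathcal{L}=-\tfrac12\sum_i\ast d\phi^i\wedge d\phi^i-\tfrac12\sum_a e^{\beta_a(\phi)}\ast U^a\wedge U^a .
\end{equation}
The \emph{degree} $d(\gamma)$ is the highest power of the undifferentiated axions in \eqref{lag}. The target metric is a sum of squares with positive coefficients, so its leading terms cannot cancel, and
\begin{equation}
d(\gamma)=2\deg\Om,\qquad d(G)=\min_{\gamma\ \mathrm{graded}}d(\gamma).
\end{equation}

For the single exponential of \cite{src} one has $\Om=\sum_{k\ge0}\omega^k/(k+1)!$ with $\omega=\ad\chi$. If $c$ is the height of the highest root, then $\omega^c=0$ on $\n$. A suitable sum $E$ of simple root vectors forms an $sl_2$ triple with $2H_0$ and $E^\#$, so $(\ad E)^{c-1}$ maps the vectors of height one onto those of height $c$. This is the principal subalgebra argument used in \cite{ccfm}, and it gives
\begin{equation}\label{dexp}
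d(\exp)=2(c-1).
\end{equation}

\section{The Nested Parametrization}

Choose a node of the Dynkin diagram of $\Sigma$ and delete it. Do the same in each connected component of what remains, and continue until no node is left. Let $I_j$ be the connected subdiagram from which the node $j$ was deleted, and write $l\prec j$ if $l\in I_j\setminus\{j\}$. The support of a positive root $\beta$ is connected. It therefore stays inside one component until the first of its nodes is deleted. This node $j=j(\beta)$ is the only one with
\begin{equation}
j\in\operatorname{supp}\beta\subset I_j .
\end{equation}
Let $\uu_j$ be the sum of the root spaces with $j(\beta)=j$. We obtain decompositions
\begin{equation}
\n=\bigoplus_j\uu_j,\qquad \chi=\sum_j\chi_j,\qquad \n_j=\uu_j\oplus\bigoplus_{l\prec j}\uu_l .
\end{equation}
The subalgebra $\n_j$ is spanned by the root spaces supported in $I_j$, and $\uu_j$ is an ideal of it. The root spaces outside $\n_j$ span an ideal of $\n$. Hence the projection $\pi_j:\n\to\n_j$ along them is a homomorphism. We use the same symbol for the induced map of groups.

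Define $Z_j\in\mathfrak{a}$ by $\alpha_l(Z_j)=\delta_{lj}$. Let $k_j$ be the coefficient of $\alpha_j$ in the highest root supported in $I_j$. Then $\ad Z_j$ vanishes on $\uu_l$ for $l\prec j$, and its eigenvalues on $\uu_j$ lie in $\{1,\dots,k_j\}$. We define $\gamma_j\in\exp\uu_j$ by
\begin{equation}\label{orbit}
\gamma_jZ_j\gamma_j^{-1}=Z_j+[\chi_j,Z_j].
\end{equation}
With $\gamma_j=e^Y$ this reads
\begin{equation}
[Y,Z_j]+\tfrac12[Y,[Y,Z_j]]+\dots=[\chi_j,Z_j].
\end{equation}
The system is triangular with respect to the eigenvalues of $\ad Z_j$. It has a unique solution $Y=\chi_j+O(\chi_j^2)$, which is a polynomial bijection of $\uu_j$ with polynomial inverse. If $k_j=1$ then simply $\gamma_j=e^{\chi_j}$. The \emph{nested parametrization} is
\begin{equation}\label{nested}
\gamma(\chi)=\prod_j\gamma_j(\chi_j),
\end{equation}
with the factors written from left to right in the order of deletion. The group $\exp\n_j$ is the semidirect product of $\exp\uu_j$ with the mutually commuting groups of the components of $I_j\setminus\{j\}$. By induction \eqref{nested} is a diffeomorphism onto $N$. It is graded because the solution of \eqref{orbit} is unique.

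To compute $U$, observe that $\pi_j\gamma$ is $\gamma_j$ followed by the factors $\gamma_l$ with $l\prec j$. These factors commute with $Z_j$, so
\begin{equation}
(\pi_j\gamma)\,Z_j\,(\pi_j\gamma)^{-1}=Z_j+[\chi_j,Z_j].
\end{equation}
Differentiation gives
\begin{equation}\label{diff}
[d\chi_j,Z_j]=\big[\pi_jU,\;Z_j+[\chi_j,Z_j]\big].
\end{equation}
Take the component of \eqref{diff} along $E_c\in\uu_j$. If $K^c_{ab}\ne0$, then $\beta_a$ and $\beta_b$ are supported in $I_j$, and $\beta_a(Z_j)=0$ unless $E_a\in\uu_j$. The sums may therefore be extended over all $a$ and $b$, and we find
\begin{equation}
\beta_c(Z_j)\,d\chi^c=\beta_c(Z_j)\,U^c-\sum_{a,b}\beta_a(Z_j)K^c_{ab}\,\chi^aU^b .
\end{equation}
We introduce the weighted structure constants and the matrix $\widetilde\omega$,
\begin{equation}\label{Kt}
\widetilde K^c_{ab}=\frac{\beta_a(Z_j)}{\beta_c(Z_j)}\,K^c_{ab}\quad\text{with } j=j(\beta_c),\qquad
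\widetilde\omega^c_b=\chi^a\widetilde K^c_{ab}.
\end{equation}
The result is
\begin{equation}\label{inv}
d\chi=(I-\widetilde\omega)\,U .
\end{equation}

The matrix $\widetilde\omega$ has a small nilpotency index. Define recursively
\begin{equation}
m_j=k_j+\max_{l\prec j}m_l ,
\end{equation}
where an empty maximum is zero, and let $m$ be the value at the first deleted node. Give a root $\beta$ with $j(\beta)=j$ the level
\begin{equation}
\ell(\beta)=\beta(Z_j)+m_j-k_j,\qquad\text{so that}\qquad m_j-k_j<\ell(\beta)\le m_j .
\end{equation}
Suppose that $\widetilde K^c_{ab}\neq0$ and $j=j(\beta_c)$, so that $\beta_a(Z_j)\ge1$. If $E_b\in\uu_j$, then $\ell(\beta_c)=\ell(\beta_b)+\beta_a(Z_j)$. Otherwise $E_b\in\uu_l$ with $l\prec j$, and then $\ell(\beta_b)\le m_l\le m_j-k_j<\ell(\beta_c)$. In both cases $\widetilde\omega$ raises the level. All levels lie in $\{1,\dots,m\}$, and therefore
\begin{equation}\label{Omega}
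\widetilde\omega^{\,m}=0,\qquad \Om=I+\widetilde\omega+\dots+\widetilde\omega^{\,m-1},\qquad d(\gamma)\le2(m-1).
\end{equation}

It remains to choose the nodes. In a diagram of type $A_r$ every $k_j$ is one. Deleting a middle node leaves components with at most $\lfloor r/2\rfloor$ nodes, so repeated halving gives $m=\lceil\log_2(r+1)\rceil$. In every other diagram we first delete one node which leaves only components of type $A$, and then halve. Table~\ref{tab} lists the coefficient $k$ of that node, read from the highest root \cite{bou}, and the resulting $m$. In all cases $m\le\lceil\log_2r\rceil+3$, which proves the upper bound in \eqref{main1}.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccc|ccc}
$\Sigma$ & $k$ & remainder & $m$ & $d(\exp)$ & $d(G)\le$ & $d(G)\ge$\\ \hline
$A_r$ & 1 & two halves & $q'$ & $2r-2$ & $2q'-2$ & $2q'-2$\\
$B_r$ & 2 & $A_{r-1}$ & $q+2$ & $4r-4$ & $2q+2$ & $2q-2$\\
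$BC_r$ & 2 & $A_{r-1}$ & $q+2$ & $4r-2$ & $2q+2$ & $2q-2$\\
$C_r$ & 1 & $A_{r-1}$ & $q+1$ & $4r-4$ & $2q$ & $2q-2$\\
$D_r$ & 1 & $A_{r-1}$ & $q+1$ & $4r-8$ & $2q$ & $2q-2$\\
$G_2$ & 2 & $A_1$ & 3 & 8 & 4 & 2\\
$F_4$ & 3 & $A_1+A_2$ & 5 & 20 & 8 & 2\\
$E_6$ & 2 & $A_5$ & 5 & 20 & 8 & 4\\
$E_7$ & 2 & $A_6$ & 5 & 32 & 8 & 4\\
$E_8$ & 3 & $A_7$ & 6 & 56 & 10 & 6
\end{tabular}
\caption{Degrees of the lagrangian, with $q=\lceil\log_2r\rceil$ and $q'=\lceil\log_2(r+1)\rceil$. The last column is proved in section five.}\label{tab}
\end{table}

As an example take $SL(4,\mathbb{R})$, with the matrix units as root vectors, and delete the middle node first. The simple roots have $U=d\chi$, and the other field strengths are
\begin{equation}
\begin{gathered}
U^{13}=d\chi^{13}-\chi^{23}d\chi^{12},\qquad U^{24}=d\chi^{24}+\chi^{23}d\chi^{34},\\
U^{14}=d\chi^{14}+\chi^{13}d\chi^{34}-\chi^{24}d\chi^{12}.
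\end{gathered}
\end{equation}
The quadratic coefficients which the single exponential produces in $U^{14}$ are absent.

\section{Field Equations for the Axions and the Dilatons}

We now use spacetime indices, with $\Box=\nabla^\mu\nabla_\mu$. Varying the dilatons in \eqref{lag} gives
\begin{equation}\label{dil}
\Box\phi^i=\tfrac12\sum_a\beta_a(H_i)\,e^{\beta_a(\phi)}\,U^a_\mu U^{a\mu}.
\end{equation}
For the axions put $\varepsilon=\delta\gamma\,\gamma^{-1}=\Om\,\delta\chi$. This is an arbitrary variation because $\Om$ is invertible, and $\delta U=d\varepsilon+[\varepsilon,U]$. An integration by parts gives the field strength equations of \cite{ker1,ker2},
\begin{equation}
\nabla^\mu\big(e^{\beta_a(\phi)}U^a_\mu\big)=\sum_{b,c}K^c_{ab}\,e^{\beta_c(\phi)}\,U^b_\mu U^{c\mu}.
\end{equation}
Since $\beta_c=\beta_a+\beta_b$ in each term, they can be written as $\nabla^\mu U^a_\mu=R^a$ with
\begin{equation}
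R^a=-\beta_a(\partial^\mu\phi)\,U^a_\mu+\sum_{b,c}K^c_{ab}\,e^{\beta_b(\phi)}\,U^b_\mu U^{c\mu}.
\end{equation}
Now take the divergence of \eqref{inv}. In the nested parametrization the axion equations become
\begin{equation}\label{ax}
\Box\chi^c=(\delta^c_a-\widetilde\omega^c_a)\,R^a-\widetilde K^c_{ab}\,\partial^\mu\chi^a\,U^b_\mu,
\qquad U_\mu=\sum_{k=0}^{m-1}\widetilde\omega^{\,k}\,\partial_\mu\chi .
\end{equation}
Equations \eqref{dil} and \eqref{ax} are solved for the second derivatives and contain only roots and structure constants. Their degree in the undifferentiated axions is at most $2m-1$.

The axion equations of \cite{src} involve the derivative of $\Om$. It is written there with $\omega^{-1}$, which has to be understood formally since $\omega$ is nilpotent. In the nested parametrization this derivative is just
\begin{equation}
\frac{\partial\Om}{\partial\chi^a}=\Om\,\widetilde K_a\,\Om,\qquad (\widetilde K_a)^c_b=\widetilde K^c_{ab}.
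\end{equation}

Equation \eqref{inv} also gives a first-order lagrangian which is only quadratic in the axions, whatever the group:
\begin{equation}\label{first}
L_1=-\tfrac12\partial_\mu\phi^i\partial^\mu\phi^i-p_a^\mu\,\partial_\mu\chi^a+\tfrac12\sum_be^{-\beta_b(\phi)}P_b^\mu P_{b\mu},
\qquad P^\mu_b=p^\mu_a(\delta^a_b-\widetilde\omega^a_b).
\end{equation}
Indeed $p_a^\mu\partial_\mu\chi^a=P_b^\mu U^b_\mu$, so eliminating $p$ sets $P_b=e^{\beta_b(\phi)}U^b$ and returns \eqref{lag}. Equivalently, the inverse target metric has degree at most two. In any graded parametrization its degree is $2\deg\Om^{-1}$, so two is the least possible value when $\n$ is not abelian.

\section{Lower Bounds on the Degree}

In this section and the next, $\gamma$ is any graded parametrization and $m\geq1$ is any integer with $\deg\Om\le m-1$. Let $\Psi=-\Psi$ be a subsystem of $\Sigma$ of type $A_{n-1}$ which is closed, meaning that a root which is a sum of two elements of $\Psi$ lies in $\Psi$. We shall prove that
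\begin{equation}\label{lower}
n\le2^m .
\end{equation}
This is trivial for $n\le2$. For $n=3$ the algebra $\n$ is not abelian, so $m\ge2$. We assume from now on that $n\ge4$.

We first restrict $\gamma$ to $\Psi$. Suppose that a root $\beta$ is a sum of any number of elements of $\Psi$. It has a positive inner product with some summand $\beta'$, so $\beta-\beta'$ is a root or zero. Induction on the number of summands shows that $\beta\in\Psi$. By the weight rule \eqref{weight}, $\gamma$ therefore maps the subalgebra $\n_\Psi=\bigoplus_{\beta\in\Psi\cap\Sigma^+}\mathfrak{g}_\beta$ into $\exp\n_\Psi$.

The root spaces of $\Psi$ generate a simple algebra with restricted root system $A_{n-1}$. For $n\ge4$ the only such algebras are $sl(n,\mathbb{F})$ with $\mathbb{F}=\mathbb{R},\mathbb{C},\mathbb{H}$ \cite[Ch.~X]{hel}. So $\exp\n_\Psi$ is the group of upper unitriangular $n\times n$ matrices over $\mathbb{F}$. Put
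\begin{equation}
g(x)=\gamma\Big(\sum_{v<w}x_{vw}E_{vw}\Big),\qquad h=g^{-1},
\end{equation}
where $E_{vw}$ are the matrix units and the variables $x_{vw}$ are real. The coefficients of the one-form $dg\,h$ have degree at most $m-1$.

A \emph{path} is an increasing sequence $S=(v_0,\dots,v_p)$ of vertices in $\{1,\dots,n\}$. Its length is $|S|=p\ge0$ and its monomial is $x_S=x_{v_0v_1}\cdots x_{v_{p-1}v_p}$. Any monomial in $g_{vw}$ or $h_{vw}$ has the weight of $E_{vw}$. View its factors as directed edges. They are balanced at every vertex, apart from one extra edge leaving $v$ and one entering $w$. They contain no cycle because each edge points upwards. Hence they form a single path from $v$ to $w$, and
\begin{equation}\label{paths}
g_{vw}=\sum_{S:\,v\to w}g(S)\,x_S,\qquad h_{vw}=\sum_{S:\,v\to w}h(S)\,x_S,
\end{equation}
with coefficients in $\mathbb{F}$. Paths of length zero have $g(S)=h(S)=1$, and paths of length one have $g(S)=-h(S)=1$. Write $S'S''$ for the concatenation of two paths when $S'$ ends where $S''$ starts. The equation $gh=1$ says that
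\begin{equation}\label{conv}
\sum_{S'S''=S}g(S')\,h(S'')=0\qquad\text{if }|S|\ge1 .
\end{equation}

The bound on $\Om$ gives a second relation. Fix a vertex $u$ and consider the linear vector field
\begin{equation}
\xi=\sum_{v<w}(\delta_{uv}-\delta_{uw})\,x_{vw}\frac{\partial}{\partial x_{vw}} .
\end{equation}
By \eqref{paths} we have $\xi g=[E_{uu},g]$. Evaluating $dg\,h$ on $\xi$ thus gives $E_{uu}-gE_{uu}h$, which must have degree at most $m$. The entries of $gE_{uu}h$ are the products $g_{vu}h_{uw}$. In such a product the monomial of a path through $u$ arises in only one way. Therefore
\begin{equation}\label{local}
g(S')\,h(S'')=0\qquad\text{if $S'$ ends where $S''$ starts and }|S'|+|S''|>m .
\end{equation}

For a set $X$ of vertices and $v\in X$ we define two lengths. Let $a_X(v)$ be the largest length of a path in $X$ which ends at $v$ and has $g(S)\ne0$. Let $b_X(v)$ be the largest length of a path in $X$ which starts at $v$ and has $h(S)\neq0$. Neither increases when $X$ is made smaller. Since $\mathbb{F}$ has no zero divisors, \eqref{local} means that
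\begin{equation}\label{ab}
a_X(v)+b_X(v)\le m .
\end{equation}

The main counting statement is that, for integers $p,s\ge0$,
\begin{equation}\label{ES}
a_X\le p\ \text{ and }\ b_X\le s\ \text{ on }X\quad\Longrightarrow\quad|X|\le\binom{p+s}{p}.
\end{equation}
We prove it by induction on $p+s$. If $p=0$ or $s=0$ then $|X|\le1$, because paths of length one have non-zero coefficients. Let $p,s\ge1$, and suppose that some $v\in X$ has both $a_X(v)=p$ and $b_X(v)=s$. Take paths $S'$ and $S''$ which realize these values and apply \eqref{conv} to $S=S'S''$. Any other splitting of $S$ has a first part longer than $p$ or a second part longer than $s$, and contributes nothing. We would get $g(S')h(S'')=0$, which is false. So $X$ is the union of a set on which $a_X\le p-1$ and a set on which $b_X\le s-1$. The induction hypothesis for these two sets gives
\begin{equation}
|X|\le\binom{p+s-1}{p-1}+\binom{p+s-1}{p}=\binom{p+s}{p}.
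\end{equation}

By \eqref{ab}, the vertices with $a_X(v)=k$ have $b_X(v)\le m-k$. Applying \eqref{ES} to the set of these vertices we obtain
\begin{equation}\label{count}
\big|\{v\in X:\ a_X(v)=k\}\big|\le\binom mk,\qquad 0\le k\le m .
\end{equation}
Taking $X=\{1,\dots,n\}$ and summing over $k$ proves \eqref{lower}. In terms of the lagrangian it reads
\begin{equation}\label{lower2}
d(G)\ge2\lceil\log_2n\rceil-2 .
\end{equation}

For $\Sigma=A_r$ we take $\Psi=\Sigma$. Then \eqref{lower2} meets the upper bound of section three, which proves \eqref{main2}. The systems $B_r$, $BC_r$, $C_r$, $D_r$ contain a closed $A_{r-1}$. The systems $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ contain closed subsystems $A_2$, $A_3$, $A_5$, $A_7$, $A_8$ respectively, obtained by deleting nodes from their extended diagrams \cite{bds}. This gives the last column of Table~\ref{tab} and completes the proof of \eqref{main1}.

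\section{The Orthogonal and the Symplectic Cosets}

The other classical root systems contain many subsystems of type $A_{r-1}$, and comparing them gains almost a factor of two in \eqref{lower}. Let $\Sigma$ be $B_r$, $BC_r$, $C_r$ or $D_r$ with $r\ge4$. Then $\mathfrak{g}$ is the simple algebra preserving a symmetric, skew-symmetric, hermitian or skew-hermitian form of Witt index $r$ over $\mathbb{F}$ \cite[Ch.~X]{hel}. Choose isotropic vectors $e_v$ of weight $\epsilon_v=-\epsilon_{-v}$ with $\langle e_v,e_w\rangle=\pm\delta_{v,-w}$, and order the vertices as
\begin{equation}
1<2<\dots<r<-r<\dots<-2<-1 .
\end{equation}
For $v<w$ and $w\ne-v$, the root $\epsilon_v-\epsilon_w$ is positive and has a root vector $E_{vw}\pm E_{-w,-v}$. We let a real variable $x_{vw}=\pm x_{-w,-v}$ multiply this vector.

Call a set of vertices, or a path, \emph{admissible} if it contains no pair $v,-v$. For admissible $X$ the roots $\epsilon_v-\epsilon_w$ with $v\neq w$ in $X$ form a closed subsystem of type $A$. Its nilpotent group acts on the span of the $e_v$, $v\in X$, by unitriangular matrices. The arguments of section five thus define $g(S)$ and $h(S)$ for paths in $X$, and \eqref{ab}, \eqref{ES} and \eqref{count} hold for every admissible $X$. The coefficients of an admissible path $S$ do not depend on $X\supset S$, as one sees by setting the other variables to zero. The same group acts on the span of the $e_{-v}$ by the dual matrices. Hence, for $S=(v_0,\dots,v_p)$ and $-S=(-v_p,\dots,-v_0)$,
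\begin{equation}\label{dual}
g(S)\ne0\quad\Longleftrightarrow\quad h(-S)\ne0 .
\end{equation}

Let $a(v)\le m$ be the largest length of any admissible path which ends at $v$ and has $g(S)\ne0$. Form an admissible set $X$ with $r$ elements by choosing from each pair $\pm v$ a vertex with $a(v)\le a(-v)$. Fix an integer $t$ with $0\le t<m$, and let
\begin{equation}
X'=\{v\in X:\ a(v)>t\}.
\end{equation}
Since $a_X(v)\le a(v)$, the bound \eqref{count} gives
\begin{equation}\label{good}
|X\setminus X'|\le\sum_{k\le t}\binom mk .
\end{equation}

We next bound $X'$. For $v\in X'$ there is an admissible path $P_v$ ending at $v$ with $g(P_v)\ne0$ and $t<|P_v|\le m$. Since $a(-v)>t$ as well, \eqref{dual} gives an admissible path $Q_v$ starting at $v$ with $h(Q_v)\ne0$ and $t<|Q_v|\le m$. Draw an arrow from $v$ to $w\in X'\setminus\{v\}$ if $w$ or $-w$ lies on $P_v$ or $Q_v$. At most $2m$ arrows leave each vertex. Every subgraph of the underlying graph then has a vertex of degree at most $4m$, so the graph can be coloured with $4m+1$ colours. Hence there is a subset $Y\subset X'$ with no arrows inside it and
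\begin{equation}
|Y|\ge\frac{|X'|}{4m+1}.
\end{equation}
For $v\in Y$ the sets $Y\cup P_v$ and $Y\cup Q_v$ are admissible. Applying \eqref{ab} in the first gives $b_Y(v)\le m-t-1$, and applying it in the second gives $a_Y(v)\le m-t-1$. By \eqref{ES} we have $|Y|\le4^{m-t-1}$. Together with \eqref{good} this proves
\begin{equation}\label{fold}
r\le\sum_{k\le t}\binom mk+(4m+1)\,4^{m-t-1}.
\end{equation}

For large $m$ choose $t=\lceil m/2+\log_2m\rceil$. The last term is then $O(2^m/m)$. The sum exceeds $2^{m-1}$ by $O(\log m)$ binomial coefficients, each of size $O(2^m/\sqrt m)$. Therefore
\begin{equation}\label{fold2}
r\le2^{m-1}\Big(1+O\Big(\frac{\log m}{\sqrt m}\Big)\Big),
\end{equation}
with an absolute implied constant.

Put $q=\lceil\log_2r\rceil$. The number $d(G)$ is even, so if $d(G)<2q$ we may take $m=q$ in \eqref{fold2}. This confines $r$ to the interval
\begin{equation}
2^{q-1}<r\le2^{q-1}\big(1+O(q^{-1/2}\log q)\big).
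\end{equation}
The union of these intervals has density zero in the integers. For all other ranks $d(G)\ge2q$. For $C_r$ and $D_r$ this is the upper bound in Table~\ref{tab}, which proves \eqref{main3}. For $B_r$ and $BC_r$ it shows that $d(G)$ is $2q$ or $2q+2$ for the same ranks.

\section{Conclusion}

The nested parametrization replaces the matrix $(e^\omega-I)\omega^{-1}$ of \cite{src} by $(I-\widetilde\omega)^{-1}$, where $\widetilde\omega$ is linear in the axions and has nilpotency index at most $\lceil\log_2r\rceil+3$. The lagrangian and the field equations remain explicit for every non-compact simple group, split or not. Their degree in the axions becomes logarithmic in the rank, and the inverse metric becomes quadratic.

Among graded parametrizations the degree of the lagrangian is minimal for every $SL(n,\mathbb{F})$, and for almost all ranks in the types $C_r$ and $D_r$. The latter include the T-duality cosets of $SO(r,r)$. In all remaining cases it is within an additive constant of the minimum.

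We have not determined the exact minimum for the exceptional root systems, for $B_r$ and $BC_r$, or for the excluded ranks in the types $C_r$ and $D_r$. The lower bounds also depend on the grading \eqref{graded}. They make no claim about coordinates that mix axions of different dilaton weights.

\end{document}
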